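\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the classification of\\[2mm]
permutation binomials $X^r(X^{q-1}+a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of permutation binomials
$X^r(X^{q-1}+a)$ over $\mathbb F_{q^e}$, which was conjectured by Masuda,
Rubio and Santiago and proved independently by Fan and by Ni, Pang, Yu and
Yuan. To the exponent $r$ we attach intervals of $q,q^2,\dots,q^{e-1}$
consecutive integers. For a permutation binomial, one downward induction
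shows that these intervals are pairwise disjoint. They therefore tile
$\{1,\dots,q+\cdots+q^{e-1}\}$, and the interval containing $1$ gives the
required congruence for $r$. The argument is the same for all $q$ and $e$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. A permutation polynomial of a finite field
is a polynomial that acts bijectively on that field. The permutation monomials
are described by one gcd condition, but no general description is known for
binomials; see \cite{MZ} for some general restrictions.

This paper concerns the family
\[
F_{r,a}(X)=X^r(X^{q-1}+a),\qquad r\ge1,\quad a\in\mathbb F_{q^e}^*,\quad e\ge2.
\]
Write $L_h=(q^h-1)/(q-1)$ and $L=L_e$. The case $e=2$ appears in Hou
\cite[Theorem 4.2]{Hou}. Masuda, Rubio and Santiago \cite{MRS} settled
$e\le4$, and also $e=5,6$ for odd prime $q$. They constructed permutations in
this family from linearized binomials and predicted that there are no others.

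\begin{conjecture}[\cite{MRS}]\label{conj}
If $F_{r,a}$ permutes $\mathbb F_{q^e}$, then for some $h$ it is congruent to
$(X^{q^h}+aX)\circ X^r$ modulo $X^{q^e}-X$.
\end{conjecture}

Fan \cite{Fan} and Ni, Pang, Yu and Yuan \cite{NPYY} independently proved the
conjecture in the following precise form.

\begin{theorem}\label{thm:main}
Let $e\ge2$, $r\ge1$ and $a\in\mathbb F_{q^e}^*$. The binomial $F_{r,a}$
permutes $\mathbb F_{q^e}$ if and only if

(i) $(-a)^L\ne1$;

(ii) $\gcd(r,q-1)=1$;

(iii) $rL_h\equiv1\pmod L$, that is, $r(q^h-1)\equiv q-1\pmod{q^e-1}$, for
some $h$ with $1\le h<e$ and $\gcd(h,e)=1$.
\end{theorem}

All of the difficulty is in the necessity of (iii). Fan determines the
base-$q$ digits of $r$ modulo $L$ one at a time, using Farey intervals and
mechanical words, with separate arguments for odd and even characteristic. Ni,
Pang, Yu and Yuan lift Hermite's power sums to Galois rings. They exclude
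``bad'' quotients in the division of $rL_h$ by $L$ by comparing the first and
the last bad index through two recurrence arguments. Both proofs then recover
(iii) by ordering the cyclic shifts of a binary word.

We give a proof that needs none of these combinatorial steps. Let $\rho_h$ be
the least nonnegative residue of $rL_h$ modulo $L$, and put
\begin{equation}\label{eq:I}
I_h=\{\rho_h,\ \rho_h+1,\ \dots,\ \rho_h+q^h-1\}\qquad(1\le h<e).
\end{equation}
The sizes of these intervals add up to $L-1$. If $F_{r,a}$ is a permutation,
Hermite's criterion places each of them inside $\{1,\dots,L-1\}$. So it is
enough to show that they are pairwise disjoint: then one of them starts at
$1$, which is the congruence in (iii). Disjointness turns out to be a good
induction hypothesis. Once $I_h,\dots,I_{e-1}$ are known to be disjoint, a
count of the points to the left of $\rho_h$ controls the $p$-adic valuation
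of every term of the power sum with exponent $q^e-q^h$. That one power sum
then keeps $I_{h-1}$ away from $I_h,\dots,I_{e-1}$.

The tiling argument of Section~\ref{sec:tiling} is our contribution. The tools
in Sections~\ref{sec:prelim} and~\ref{sec:sums} are known, and we include
their short proofs. In particular, the idea of lifting the power sums and
isolating one term by its valuation is due to Ni, Pang, Yu and Yuan
\cite[Sections 3 and 4.2]{NPYY}. Fan uses the exponents $q^e-q^h$ modulo $p$,
and uses a lift modulo $4$ in characteristic two. The intervals \eqref{eq:I}
were suggested by the rotation cycles of the circle map $x\mapsto qx$, whose
gaps can have lengths in geometric progression \cite{BS,Goldberg}; no result
of that theory is used.

Section~\ref{sec:prelim} fixes notation and gives a valuation formula.
Section~\ref{sec:sums} derives the power-sum condition and locates the
intervals, Section~\ref{sec:tiling} proves that they are disjoint, and
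Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Write $q=p^m$, and let $v_p$ be the $p$-adic valuation. For $1\le h\le e$ we
have
\[
L_h\equiv1\pmod q,\qquad L_h=qL_{h-1}+1,\qquad L=q^hL_{e-h}+L_h.
\]
We define $\rho_h$ as above for $1\le h\le e$. Thus
\begin{equation}\label{eq:rec}
\rho_e=0,\qquad \rho_{h+1}\equiv q\rho_h+r\pmod L\quad(1\le h<e).
\end{equation}

\subsection{Teichm\"uller representatives}

Let $R=\mathbb Z_p[\zeta]$, where $\mathbb Z_p$ is the ring of $p$-adic
integers and $\zeta$ is a primitive $(q^e-1)$-th root of unity. We use the
following standard facts \cite[Chapter IV, \S4]{Serre}. The ring $R$ is a
discrete valuation ring with maximal ideal $pR$ and residue field
$\mathbb F_{q^e}$, and reduction modulo $p$ maps the group
$\mathcal T=\langle\zeta\rangle$ bijectively onto $\mathbb F_{q^e}^*$. Summing
a geometric series gives
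\begin{equation}\label{eq:orth}
\sum_{x\in\mathcal T}x^M=
\begin{cases}
q^e-1,& q^e-1\mid M,\\
0,& q^e-1\nmid M.
\end{cases}
\end{equation}

\subsection{The valuation of a binomial coefficient}

The next formula is a variant of \cite[Lemma 2.1]{NPYY}.

\begin{lemma}\label{lem:val}
Let $1\le h<e$, $S=q^e-q^h$ and $1\le J\le S$. Then
\[
v_p\binom SJ=v_p(S)+v_p\bigl(\lceil J/q^h\rceil\bigr)-v_p(J).
\]
\end{lemma}

\begin{proof}
Put $z=\lceil J/q^h\rceil$, so that $z<q^{e-h}$, and write
\[
\binom SJ=\frac SJ\prod_{i=1}^{J-1}\frac{S-i}{i}.
\]
If $q^h\nmid i$, then $v_p(S-i)=v_p(i)$. The other factors have $i=lq^h$ with
$1\le l<z$. Such a factor equals $(q^{e-h}-(l+1))/l$ and has valuation
$v_p(l+1)-v_p(l)$. These valuations add up to $v_p(z)$.
\end{proof}

\section{Lifted power sums and a first restriction}\label{sec:sums}

Given $1\le k<L$, put $S=(q-1)k$. Following \cite{NPYY}, we call an integer
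$J$ \emph{admissible} for $k$ if $0\le J\le S$ and $J\equiv-rk\pmod L$. The
next lemma is the form of \cite[Proposition 3.2]{NPYY} that we need.

\begin{lemma}\label{lem:sum}
Suppose that $F_{r,a}$ permutes $\mathbb F_{q^e}$. Let $1\le k<L$ and
$S=(q-1)k$. If $J$ is admissible for $k$ and $v_p\binom SJ\le v_p(S)$, then
there is an admissible $J'\ne J$ with $v_p\binom S{J'}\le v_p\binom SJ$.
\end{lemma}

\begin{proof}
Lift $a$ to a unit $\widehat a\in R$ and put $G(X)=X^r(X^{q-1}+\widehat a)$.
Since $F_{r,a}$ fixes $0$, it permutes $\mathbb F_{q^e}^*$. So there is a
permutation $\sigma$ of $\mathcal T$ with $G(x)\equiv\sigma(x)\pmod p$ for all
$x\in\mathcal T$. By the binomial theorem, a congruence modulo $p^n$ with
$n\ge1$ becomes a congruence modulo $p^{n+1}$ when raised to the $p$-th power.
Hence $G(x)^S\equiv\sigma(x)^S\pmod{p^{1+v_p(S)}}$. Now sum over
$x\in\mathcal T$ and apply \eqref{eq:orth}. The right side sums to $0$,
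because $0<S<q^e-1$. On the left,
$G(x)^S=\sum_{i=0}^S\binom Si\widehat a^{\,S-i}x^{(q-1)(rk+i)}$, so
\[
(q^e-1)\sum_{i\text{ admissible}}\binom Si\widehat a^{\,S-i}
\equiv0\pmod{p^{1+v_p(S)}}.
\]
If no $J'$ existed, the left side would have valuation exactly
$v_p\binom SJ\le v_p(S)$, a contradiction.
\end{proof}

The first application is also known; see \cite[Lemma 3.3]{NPYY}, and compare
\cite[Lemma 2.3]{Fan}.

\begin{lemma}\label{lem:inside}
If $F_{r,a}$ permutes $\mathbb F_{q^e}$, then $I_h\subseteq\{1,\dots,L-1\}$
for $1\le h<e$.
\end{lemma}

\begin{proof}
Take $k=L_h$, so that $S=q^h-1$. In $\mathbb F_p[X]$ we have
\[
(1+X)^S=\frac{1+X^{q^h}}{1+X}=\sum_{J=0}^S(-X)^J,
\]
so $v_p\binom SJ=0$ for $0\le J\le S$. As $S<L$, at most one integer is
admissible, and then Lemma~\ref{lem:sum} shows that none is. In other words,
$I_h$ contains no multiple of $L$. Since $0\le\rho_h<L$, the claim follows.
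\end{proof}

\section{Disjointness of the intervals}\label{sec:tiling}

Throughout this section we assume that $F_{r,a}$ permutes $\mathbb F_{q^e}$.

\begin{proposition}\label{prop:disjoint}
The intervals $I_1,\dots,I_{e-1}$ are pairwise disjoint.
\end{proposition}

The induction step rests on the following lemma.

\begin{lemma}\label{lem:key}
Let $1\le h<e$, and suppose that $I_h,\dots,I_{e-1}$ are pairwise disjoint.
Then none of the integers $J_j=\rho_h+jL$ with $0\le j\le q-2$ is divisible by
$q$.
\end{lemma}

\begin{proof}
We first count the $\rho_h$ points of $P=\{0,\dots,\rho_h-1\}$. The interval
$I_h$ misses $P$. For $i>h$, the interval $I_i$ does not contain $\rho_h$, so
it either lies in $P$ or misses $P$. Hence the number of points of $P$ covered
by $I_h\cup\dots\cup I_{e-1}$ is a multiple of $q^{h+1}$. By
Lemma~\ref{lem:inside}, this union leaves exactly
$L-(q^h+\dots+q^{e-1})=L_h$ points of $\{0,\dots,L-1\}$ uncovered, and one of
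them is $0\in P$. Therefore
\[
\rho_h=q^{h+1}A+E\qquad\text{for integers $A,E$ with }1\le E\le L_h.
\]
For $0\le j\le q-2$ it follows that
\[
J_j=q^h(qA+jL_{e-h})+(E+jL_h),\qquad 1\le E+jL_h\le(q-1)L_h<q^h,
\]
and so
\begin{equation}\label{eq:ceil}
\lceil J_j/q^h\rceil=qA+jL_{e-h}+1\equiv j+1\pmod q.
\end{equation}

Now take $k=L-L_h$, so that $S=q^e-q^h$ and $-rk\equiv\rho_h\pmod L$. Since
$1\le\rho_h\le L-q^h$ by Lemma~\ref{lem:inside}, the admissible integers are
exactly $J_0,\dots,J_{q-2}$. As $0<j+1<q$, Lemma~\ref{lem:val} and
\eqref{eq:ceil} give
\[
w_j:=v_p\binom S{J_j}-v_p(S)=v_p(j+1)-v_p(J_j).
\]
Suppose that $q\mid J_t$ for some $0\le t\le q-2$. Then
\[
w_t\le v_p(t+1)-m<0.
\]
For $j\ne t$ we have $J_j\equiv j-t\pmod q$ and $0<|j-t|<q$, so
$v_p(J_j)=v_p(j-t)<m$. Using $v_p(j+1)\ge\min\{v_p(j-t),\,v_p(t+1)\}$, we
obtain
\[
w_j\ge\min\{0,\ v_p(t+1)-v_p(j-t)\}>v_p(t+1)-m\ge w_t.
\]
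Thus $w_t$ is negative and is smaller than every other $w_j$. This contradicts
Lemma~\ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
We show by downward induction on $h$ that $I_h,\dots,I_{e-1}$ are pairwise
disjoint. This is trivial for $h=e-1$. Assume it for some $h\ge2$, and suppose
that $I_{h-1}$ meets $I_i$ with $h\le i\le e-1$, say
\[
\rho_{h-1}+u=\rho_i+u',\qquad 0\le u<q^{h-1},\quad 0\le u'<q^i.
\]
Multiply by $q$ and add $r$. By \eqref{eq:rec},
\begin{equation}\label{eq:push}
\rho_h+qu\equiv\rho_{i+1}+qu'\pmod L.
\end{equation}
The left side belongs to $I_h\subseteq\{1,\dots,L-1\}$.

If $i<e-1$, the right side belongs to $I_{i+1}\subseteq\{1,\dots,L-1\}$. The
two sides are then equal, so $I_h$ meets $I_{i+1}$, contrary to the induction
hypothesis.

If $i=e-1$, the right side is $qu'$, and $0\le qu'<q^e-1=(q-1)L$. Hence
\eqref{eq:push} says that $qu'=\rho_h+qu+jL$ for some $0\le j\le q-2$. Then
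$q\mid\rho_h+jL$, contrary to Lemma~\ref{lem:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that $F_{r,a}$ permutes $\mathbb F_{q^e}$. If $(-a)^L=1$, then $-a$ is
a $(q-1)$-th power in $\mathbb F_{q^e}^*$, so $F_{r,a}$ has a second root
besides $0$. This proves (i). For $\lambda\in\mathbb F_q^*$ we have
$F_{r,a}(\lambda)=\lambda^r(1+a)$, so $\lambda\mapsto\lambda^r$ is injective
on $\mathbb F_q^*$. This proves (ii).

By Lemma~\ref{lem:inside} and Proposition~\ref{prop:disjoint}, the intervals
$I_1,\dots,I_{e-1}$ are disjoint subsets of $\{1,\dots,L-1\}$. Their total
size is $q+\dots+q^{e-1}=L-1$, so some $I_h$ contains $1$. For this $h$ we
have $\rho_h=1$, that is, $rL_h\equiv1\pmod L$. If $d=\gcd(h,e)$, then $L_d$
divides both $L_h$ and $L$. Hence $L_d=1$ and $d=1$. This proves (iii).

The converse is the construction of \cite[Theorem 3.4]{MRS}. Assume
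(i)--(iii). By (iii), $r$ is prime to $L$, so by (ii) it is prime to $q^e-1$,
and $X^r$ permutes $\mathbb F_{q^e}$. Also $rq^h\equiv r+q-1\pmod{q^e-1}$, so
$F_{r,a}$ and $(X^{q^h}+aX)\circ X^r$ agree on $\mathbb F_{q^e}$. If $y$ were
a root of $X^{q^h}+aX$ in $\mathbb F_{q^e}^*$, then
$(-a)^L=y^{(q^h-1)L}=y^{(q^e-1)L_h}=1$, contrary to (i). So the additive map
$y\mapsto y^{q^h}+ay$ is bijective, and hence so is $F_{r,a}$. \qed

\begin{example}
Let $q=3$, $e=5$ and $r=91$, so that $L=121$. The intervals
\[
I_2=[1,9],\qquad I_4=[10,90],\qquad I_1=[91,93],\qquad I_3=[94,120]
\]
tile $[1,120]$, and (iii) holds with $h=2$.

Now let $q=3$, $e=3$ and $r=17$, so that $L=13$. The intervals $I_1=[4,6]$ and
$I_2=[3,11]$ lie in $[1,12]$ but overlap. The proof of Lemma~\ref{lem:key}
with $h=2$ uses $S=18$, for which the admissible integers are $3$ and $16$.
The coefficients $\binom{18}{3}=816$ and $\binom{18}{16}=153$ have $3$-adic
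valuations $1$ and $2$. Both vanish modulo $3$, but the two terms cannot
cancel modulo $27$. Hence no $F_{17,a}$ permutes $\mathbb F_{27}$.
\end{example}

\end{document}
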